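# Intraspecies scattering length and the width of heavy-heavy-light Efimov states beyond the Born-Oppenheimer approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the interaction of two identical bosons fixes the positions and widths of the Efimov states that they form with a third atom. The bosons interact through a hard-core van der Waals potential, and the interspecies interaction is resonant and of zero range. Existing analytic solutions of this model use the Born-Oppenheimer approximation and give sharp levels. For arbitrary mass ratio we derive two exact relations for the dependence of the complex three-body parameter on the intraspecies interaction. For a deep potential and a large mass ratio, the Born-Oppenheimer positions become exact, but the levels do not become sharp. The accelerating bosons shake off the light atom, and the inelasticity parameter tends to a pure number $\eta_\infty$. We reduce this number to a one-dimensional integral equation and prove $0.04<\eta_\infty<0.59$. A solvable simplification gives the estimate $0.094$.

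## I. Introduction

Three atoms with resonant interactions form a geometric series of Efimov states [1]. The series is located by the three-body parameter and broadened by decay into dimers, which is measured by the inelasticity parameter $\eta$ [2]. Systems of two heavy bosons $B$ and one light atom $X$ have a small scaling factor, and several consecutive resonances have been seen in Cs-Cs-Li [3,4].

Häfner *et al.* [5] showed that the intraspecies scattering length $a_{BB}$ strongly affects this series. One of their models combines a contact $BX$ interaction with a hard-core van der Waals (vdW) $BB$ potential and is solved in the Born-Oppenheimer (BO) approximation. The BO picture goes back to Wang *et al.* [6], who expected it to give the exact three-body parameter at infinite mass ratio. Oi, Naidon, and Endo [7] solved the BO equation analytically. Corrections have been studied numerically [6,8] and in zero-range theories [9,10].

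The widths are less well understood. They vanish in the BO approximation, are a fit parameter in zero-range theory [11], and require an added loss channel in the recombination calculation of Ref. [5]. Ulmanis *et al.* [12] measured an unusually large $\eta$ in Cs-Cs-Li and named the large mass ratio as a possible cause.

Here we treat the contact-plus-vdW model of Ref. [5] without the BO approximation. For any mass ratio, we relate the first two Fourier components of the Efimov reflection amplitude, as a function of the $BB$ short-range phase, to two real constants of a *repulsive* vdW problem. For a large mass ratio, we obtain the whole $a_{BB}$ dependence of the complex spectrum. The widths then remain a fixed fraction of the level spacing.

Section II A recalls the BO solution, and Sec. II B treats arbitrary masses. Section II C takes the limit of large mass difference, and Sec. II D bounds $\eta_\infty$. Section III discusses the Cs-Cs-Li data. The WKB steps in Secs. II B 2 and II C are asymptotic derivations in which remainders are estimated by power counting. The bounds of Sec. II D are proved for the limiting equation.

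## II. Theoretical models

Let $\mathbf r$ join the bosons, and let $\boldsymbol\rho$ point from their midpoint to $X$. With $\epsilon^2=m_X/(2m_B+m_X)$ and $\mathbf y=2\epsilon\boldsymbol\rho$, the Schrödinger equation at zero energy is

$$
\left[-\nabla_r^2-\nabla_y^2+\frac{g}{r^6}\right]\Psi=0,\qquad r>r_0 . \tag{1}
$$

Here $g=-\beta^4$ and $\beta=(m_BC_6/\hbar^2)^{1/4}=2r_{\rm vdW}$. The wave function vanishes at $r=r_0$ and obeys contact conditions with $a_{BX}=\infty$ at $\mathbf y=\pm\epsilon\mathbf r$. The core excludes triple collisions, so no further parameter is needed.

We take total angular momentum zero. At large $R=(r^2+y^2)^{1/2}$,

$$
\Psi\to \frac{\Phi}{R^2}\left[(R/\beta)^{-is}-\mathcal R\,(R/\beta)^{is}\right]+\text{outgoing }BB+X\text{ waves}. \tag{2}
$$

The function $\Phi$ is the normalized hyperangular Efimov channel function, and $s$ is the exact exponent for two resonant pairs ($s=1.983$ for Cs-Cs-Li). Write

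$$
\mathcal R=e^{-2\eta}(R_*/\beta)^{-2is}.
$$

Matching Eq. (2) to $K_{is}(\kappa R)$ gives the shallow levels $E_n=-\hbar^2\kappa_n^2/m_B$ [2], with

$$
\kappa_n=\frac{2}{R_*}\exp\frac{\arg\Gamma(1+is)-n\pi+i\eta}{s}. \tag{3}
$$

The depth of the $BB$ potential is measured by $\theta=\beta^2/r_0^2$. For $\theta\gg1$ one has $a_{BB}=\bar a[1-\tan(\theta/2-3\pi/8)]$, where $\bar a=0.956\,r_{\rm vdW}$ [13]. It is convenient to use the phase factor

$$
w=-ie^{i\theta}=\exp\left\{2i\left[\frac\pi8+\arctan\left(1-\frac{a_{BB}}{\bar a}\right)\right]\right\}. \tag{4}
$$

### A. Born-Oppenheimer approximation

For fixed bosons, the light atom has the energy $-\Omega^2/(2\epsilon r)^2$, where $\Omega=e^{-\Omega}=0.5671$. Thus $2\epsilon s\to\Omega$ at large mass ratio. The radial equation with the potential $g/r^6-(s^2+\frac14)/r^2$ has the solutions $r^{-1/2}J_{\pm is/2}(\beta^2/2r^2)$. Imposing the node at $r_0$ gives, for large $\theta$,

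$$
\mathcal R_{\rm BO}=e^{-2i\delta_{\rm BO}}\frac{e^{-\pi s/2}+w}{1+e^{-\pi s/2}w},\qquad
\delta_{\rm BO}=-s\ln2-\arg\Gamma\!\left(1+\frac{is}2\right). \tag{5}
$$

This is the solution of Ref. [7] in our notation. It has $|\mathcal R_{\rm BO}|=1$, and hence $\eta=0$.

### B. Arbitrary mass ratio

#### 1. Continuation to a repulsive potential

We let $g$ be complex, as Nelson did for the inverse-square potential [14]. Let $\mathcal A$ be the reflection amplitude defined as in Eq. (2), but with $r_0$ in place of $\beta$. By dimensional analysis, it depends on $g$ and $r_0$ only through $z=\sqrt g/r_0^2$.

For $\operatorname{Im}g<0$ the potential absorbs flux. There is then no solution without an incoming wave, so the scattering solution is unique and analytic in $g$. Flux balance also gives $|\mathcal A|\le1$. It follows that

$$
F(z)=z^{is}\mathcal A(z)
$$

is analytic in the quadrant $-\pi/2<\arg z<0$, where it obeys $|F|\le e^{\pi s/2}$.

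The edge $z=-i\theta$ is the physical problem. Since $\mathcal R=\theta^{is}\mathcal A$,

$$
\mathcal R(\theta)=e^{-\pi s/2}F(-i\theta). \tag{6}
$$

The edge $z>0$ describes a repulsive potential, which has no dimers. There we set $g=1$ and use the real solution

$$
\Psi\to \frac{\Phi}{\sqrt s\,R^{2}}\sin(s\ln R-\delta),
$$

so that $F=e^{-2i\delta}$. As $r_0\to0$ the wall is hidden by the repulsive barrier, and $\delta$ tends to a real constant $\delta_0$ that depends only on the mass ratio.

#### 2. Tunneling to the wall

We need the leading dependence of $\delta$ on $r_0$. We first remove the wall and put $\Psi=r^{1/2}e^{-1/2r^2}\chi$ and $\tau=r^4/8$. Equation (1) becomes

$$
\partial_\tau\chi+\nabla_y^2\chi=-\partial_r^2\chi-\frac3r\partial_r\chi+\frac{L^2-3/4}{r^2}\chi , \tag{7}
$$

where $L^2$ acts on $\hat{\mathbf r}$. The left side describes diffusion of $X$ toward decreasing $\tau$, in the presence of two resonant centers at $\pm\epsilon\mathbf r$. The right side converts the mass of $X$ into the reduced mass near the centers. Elsewhere it is of relative order $r^2$.

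The centers move with speed $v=2\epsilon/r^3$. A resonant center with speed $v$ has a scattering amplitude of order $1/v$. It therefore changes the norm of $\chi$ at a rate $O(r^3)$, which is integrable at $\tau=0$. The contact interaction decouples as $r\to0$, and $\chi$ tends to a real function $A(\hat{\mathbf r},\mathbf y)$. Define

$$
I=\int d\hat{\mathbf r}\,d^3y\;A^2 . \tag{8}
$$

At large $y$, $A$ is proportional to the Efimov wave $y^{-2}\sin(s\ln y-\delta_0)$, with a nonzero coefficient because $\Phi$ has no nodes. Hence $0<I<\infty$.

The wall adds a reflected wave in a layer of thickness $r_0^3$:

$$
\Psi\simeq r^{1/2}\left[e^{-1/2r^2}-e^{1/2r^2-z}\right]A .
$$

We apply Green's identity to $\Psi$ and $\partial\Psi/\partial r_0$, in the spirit of Herring's surface integral [15]. The surface at large $R$ contributes $d\delta/dr_0$, so that

$$
\frac{d\delta}{dr_0}=\int_{r=r_0}(\partial_r\Psi)^2\,dS\simeq\frac{4I}{r_0^3}e^{-z}.
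$$

Integration gives $\delta-\delta_0\simeq2Ie^{-z}$. Therefore

$$
\lim_{z\to+\infty}e^{z}\left[e^{2i\delta_0}F(z)-1\right]=-4iI . \tag{9}
$$

#### 3. Return to the attractive potential

Define the mean over depths by $\langle f\rangle=\lim_{T\to\infty}T^{-1}\int_0^Tf\,d\theta$. We use the following fact: *if $G$ is analytic and bounded in the quadrant and tends to $G_\infty$ along the real axis, then $\langle G(-i\theta)\rangle=G_\infty$.*

To see this, note that by Lindelöf's theorem [16], $G\to G_\infty$ along every interior ray. Apply Cauchy's theorem to a quarter disk of radius $T$. The real segment contributes $TG_\infty+o(T)$. By dominated convergence, the arc contributes $(-iT-T)G_\infty+o(T)$. The integral from $0$ to $-iT$ is their sum, $-iTG_\infty+o(T)$, as claimed.

The fact applies directly to $F$. It also applies to the function in Eq. (9). That function is bounded on both edges and grows at most as $e^{|z|}$, so it is bounded in the quadrant by the Phragmén-Lindelöf theorem [16]. Using Eq. (6) and defining $S=2I/\sinh(\pi s/2)$, we obtain

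$$
\boxed{\;\langle\mathcal R\rangle=e^{-2i\delta_0}\,e^{-\pi s/2},\qquad
\langle\mathcal R\,w^*\rangle=e^{-2i\delta_0}\left(1-e^{-\pi s}\right)S\;} \tag{10}
$$

for every mass ratio. If $\mathcal R$ becomes periodic in $\theta$, as vdW universality suggests, these are its first two Fourier coefficients over one cycle of $a_{BB}$. The derivation does not assume this periodicity.

The constant $S$ satisfies $0<S\le1$. For the upper bound, put $f=e^{2i\delta_0-\pi s/2}F$, so that $|f|\le1$, and consider

$$
G=e^z\,\frac{f-e^{-\pi s/2}}{1-e^{-\pi s/2}f}.
$$

This function tends to $-iS$ on the real axis and has modulus at most one on the imaginary axis. The same two theorems give $S\le1$.

Equation (10) has three consequences.

1. The modulus of the mean amplitude, and the relative phase of the two coefficients, are those of Eq. (5) with the exact $s$. All corrections to these coefficients reduce to a shift of $\delta_{\rm BO}$ and a real factor $S$.
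2. Because $S>0$, the complex three-body parameter depends on the $BB$ short-range phase at every mass ratio, however deep the potential.
3. Suppose that every pair falling into the vdW well is lost, as in universal reactive collisions [17]. This corresponds to taking $r_0\to0$ first and $\arg g\to-\pi$ afterwards. Then $F=e^{-2i\delta_0}$, and $\eta=\pi s/4$ exactly.

### C. Large mass difference

We now take $s\to\infty$ after $\theta\to\infty$, at fixed $a_{BB}/r_{\rm vdW}$. The constants $\delta_0$ and $S$ follow from the repulsive problem with $g=1$.

For $r\gg1/s$ the light atom follows its normalized ground state $\varphi$. The solution normalized as in Sec. II B 1 is

$$
\Psi=\frac{\varphi}{\sqrt{4\pi}}\left[\frac{\sinh(\pi s/2)}{2\pi r}\right]^{1/2}K_{is/2}\!\left(\frac1{2r^2}\right). \tag{11}
$$

Two kinds of terms have been dropped:

- Corrections of order one to the coefficient of $1/r^2$ change the phase and the logarithm of the amplitude by $O(1/s)$ per unit of $\ln r$. They do not accumulate at $r\gg1$, where we use the exact $s$.
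- The $O(\epsilon^2)$ correction to the radial mass changes the WKB exponent by $O(1/s^2r^2)$ under the barrier and by $O(1/s)$ per unit of $\ln r$ outside it.

The large-$r$ form of Eq. (11) therefore gives $\delta_0-\delta_{\rm BO}\to0$. For $1/s\ll r\ll s^{-2/3}$, Eq. (11) reduces to

$$
\chi\simeq\left[\frac{\sinh(\pi s/2)}{8\pi}\right]^{1/2}e^{-s^2r^2/4}\,\varphi . \tag{12}
$$

At $r\sim1/s$ the mass correction is no longer small, and we return to Eq. (7). Rescale $\tau\to s^4\tau/8$ and $\mathbf y\to s^2\mathbf y/\sqrt8$, so that the new $\sqrt\tau$ equals $s^2r^2/8$. The right side of Eq. (7) is then $O(s^{-2})$, and all parameters disappear:

$$
\partial_\tau\chi=H(\tau)\chi,\qquad \chi\simeq e^{-2\sqrt\tau}\varphi\quad(\tau\to\infty). \tag{13}
$$

Here $H=-\nabla_y^2$, with resonant centers at $\pm X\hat{\mathbf r}$ and $X=\frac12\Omega\tau^{1/4}$. Its ground-state energy is $-\tau^{-1/2}$. Comparison with Eqs. (8) and (12) shows that $S$ tends to the pure number

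$$
S_\infty=\int d^3y\,\chi(\mathbf y,0)^2 . \tag{14}
$$

It remains to consider the other harmonics. In the attractive problem, a wave reflected $n$ times at the wall carries the factor $w^n$. Its coefficient becomes independent of $r_0$, because the contact interaction decouples at small $r$. A second reflection requires the pair to return, which can happen in two ways.

- The pair can be reflected while the light atom is still bound. By Eq. (5), this has the amplitude $e^{-\pi s/2}$.
- The light atom can be ejected with energy $\mathcal E\sim s^4$, in units of $\hbar^2/m_B\beta^2$. The pair is then bound and returns after a period $\sim\mathcal E^{-2/3}$. This exceeds the ejection time $s^{-4}$ by the factor $s^{4/3}$. The free wave packet of $X$ decays as $t^{-3/2}$, so the recapture amplitude at the $n$th return is at most of order $s^{-2}n^{-3/2}$. The sum over returns vanishes as $s\to\infty$.

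The term without any wall reflection is also of order $e^{-\pi s/2}$. Only the single reflection survives, and Eq. (10) fixes its coefficient:

$$
\mathcal R\simeq e^{-2i\delta_{\rm BO}}\,S_\infty\,w .
$$

Inserting this in Eq. (3) gives the complex spectrum

$$
\boxed{\;\kappa_n=\frac{2}{r_{\rm vdW}}\exp\left\{\frac1s\left[\phi_s+\arctan\left(1-\frac{a_{BB}}{\bar a}\right)-n\pi+i\eta_\infty\right]\right\}\;} \tag{15}
$$

with

$$
\eta_\infty=-\tfrac12\ln S_\infty,\qquad \phi_s=\arg\Gamma(1+is)+\arg\Gamma(1+is/2)+\frac\pi8 .
$$

The error in the square bracket vanishes as $s\to\infty$.

Physically, $S_\infty$ is the amplitude for the light atom to stay bound during one collision of the bosons. A nonadiabatic amplitude would generally also carry a phase of order one, which would shift the levels by a finite fraction of their spacing. Equation (14) shows that this phase is zero. The levels thus lie at the BO positions, while the ratio of width to spacing tends to $2\eta_\infty/\pi$.

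The order of limits matters. The region $r\sim\beta/s$ is accessible only if $\theta\gtrsim s^2$. If $s\to\infty$ at fixed depth, it lies behind the wall.

### D. Survival amplitude

#### 1. Integral equation

We write $\chi$ as the field of two moving heat sources of equal strength $q(\tau)$. With $X'=X(\tau')$, define

$$
\mathcal K(t)=t^{-3/2}\sum_\pm e^{-(X\pm X')^2/4t}.
$$

The resonant contact condition requires the regular part of $\chi$ to vanish at each center. This condition and Eq. (14) read

$$
\text{f.p.}\!\int_\tau^\infty\! d\tau'\,\mathcal K(\tau'-\tau)\,q(\tau')=0,\qquad
S_\infty=\frac{\int_0^\infty\!\int_0^\infty d\tau\,d\tau'\,q(\tau)q(\tau')\,\mathcal K(\tau+\tau')}{\sqrt\pi\,(1+\Omega)} . \tag{16}
$$

Here f.p. denotes the Hadamard finite part, and $q\simeq\tau^{-1/8}e^{-2\sqrt\tau}$ at large $\tau$. The denominator is the corresponding norm for static centers.

Set $\sigma=\sqrt\tau$ and $q=\sigma^{-1/4}e^{-2\sigma}h(\sigma)$. In the first equation use

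$$
u=\sigma'-\sigma,\qquad \gamma=\frac{2\sqrt{\sigma\sigma'}}{\sigma+\sigma'},\qquad b=\frac{\Omega^2}{16u}.
$$

The exponents in $\mathcal K$ become $b(1\pm\gamma)$. Define

$$
\nu(u)=u^{-3/2}e^{-2u}\left(1+e^{-2b}\right),\qquad M=\gamma^{3/2}\,\frac{\cosh\gamma b}{\cosh b}.
$$

The identity $\Omega=e^{-\Omega}$ gives $\text{f.p.}\int\nu\,du=0$. The equation for $q$ therefore becomes

$$
\mathcal Lh\equiv\int_0^\infty du\,\nu(u)\left[M\,h(\sigma+u)-h(\sigma)\right]=0,\qquad h(\infty)=1 . \tag{17}
$$

In the second equation put $\sigma=ux$ and $\sigma'=u(1-x)$, so that now $u=\sigma+\sigma'$ and $\gamma=2\sqrt{x(1-x)}$. With $W=\gamma/(1-\gamma^2/2)$ and $c_\pm=(1\pm\gamma)/(1-\gamma^2/2)$,

$$
S_\infty=\frac{\sqrt{2/\pi}}{1+\Omega}\int_0^\infty\!\frac{du\,e^{-2u}}{\sqrt u}\int_0^1\!dx\,W^{3/2}\,h(\sigma)h(\sigma')\sum_\pm e^{-bc_\pm}. \tag{18}
$$

Since $0<M\le1$, the solution $h$ is the mean of the product of the factors $M$ along a jump process with rates $\nu$ that starts at $\sigma$. In particular, $0\le h\le1$.

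A comparison principle holds. If $h_+>0$, $h_+(\infty)=1$, and $\mathcal Lh_+\le0$, then $h\le h_+$. Otherwise $h/h_+$ would have a maximum above one on some half-line $[\sigma_1,\infty)$. At the last point where it is attained, we would have $\mathcal Lh<0$, contradicting Eq. (17). In the same way, a positive $h_-$ with $h_-(\infty)=1$ and $\mathcal Lh_-\ge0$ obeys $h\ge h_-$.

#### 2. One-center model

Replace the pair by a single center with the same binding energy. Related time-dependent zero-range wells, whose level touches the continuum, were studied in Ref. [18]. Equation (17) becomes

$$
\int_0^\infty du\,u^{-3/2}e^{-2u}\,\Delta=0,\qquad \Delta=\gamma^{3/2}h_1(\sigma+u)-h_1(\sigma). \tag{19}
$$

This is equivalent to $(-\partial_\tau)^{1/2}q=\tau^{-1/4}q$. The Mellin transform $Q(p)=\int_0^\infty\tau^{p-1}q\,d\tau$ then obeys

$$
\Gamma(p)\,Q(p-\tfrac12)=\Gamma(p-\tfrac12)\,Q(p-\tfrac14).
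$$

The solution $Q=\Gamma(p)\Gamma(p+\frac14)/\sqrt\pi$ has the required behavior at large $\tau$. It gives

$$
h_1=\sqrt{\frac{4\sigma}{\pi}}\,e^{2\sigma}K_{1/4}(2\sigma)=\int_0^\infty\frac{dt\,e^{-t}\,t^{-1/4}}{\Gamma(3/4)}\left(1+\frac t{4\sigma}\right)^{-1/4}. \tag{20}
$$

The survival amplitude is $S_1=\pi^{-1/2}\iint q(\tau)q(\tau')(\tau+\tau')^{-3/2}d\tau\,d\tau'$. The Mellin-Barnes representation of $(\tau+\tau')^{-3/2}$ gives

$$
S_1=\frac2\pi\int\frac{dp}{2\pi i}\,\Gamma(p)\Gamma(\tfrac32-p)\,Q(1-p)\,Q(p-\tfrac12).
$$

The six gamma functions pair up by the reflection formula. On the line $p=\frac34+it$,

$$
S_1=\int_{-\infty}^\infty\frac{2\,dt}{\cosh\pi t\,\cosh2\pi t}=2(\sqrt2-1). \tag{21}
$$

This corresponds to $\eta=0.094$. It is only an estimate of $\eta_\infty$, because the neglected size of the pair is $\Omega$ times the size of the bound state.

#### 3. Upper bound

Equation (20) shows that $h_1$ increases and that $\sigma^{-1/4}h_1$ decreases. Its integrand is jointly log-concave in $\ln t$ and $\ln\sigma$. Marginals of log-concave functions are log-concave [19], so $\ln h_1$ is concave in $\ln\sigma$.

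The function $\ln\gamma=-\ln\cosh[\frac12\ln(\sigma'/\sigma)]$ is concave in $\ln\sigma'$ as well. Hence $\Delta$ changes sign only once as $u$ grows, from positive to negative. The factor $1+e^{-2b}$ increases with $u$, and $M\le\gamma^{3/2}$. Equation (19) then gives $\mathcal Lh_1\le0$, so $h\le h_1$.

Insert this in Eq. (18) and use $e^{-bc_-}\le1$:

$$
S_\infty\le S_1\,\frac{1+\overline{e^{-bc_+}}}{1+\Omega}.
$$

The bar denotes the average with the weight $u^{-1/2}e^{-2u}W^{3/2}h_1(\sigma)h_1(\sigma')$.

At fixed $x$, this weight is $e^{-2u}$ times a decreasing function of $u$, whereas $e^{-bc_+}$ increases with $u$. The average over $u$ is therefore at most

$$
P(c_+)=2\int_0^\infty e^{-2u-bc_+}du=\zeta K_1(\zeta),\qquad \zeta=\Omega\sqrt{c_+/2}.
$$

The function $P$ is convex and decreasing on the range $1\le c_+\le4$, with $P(1)<0.874$ and $P(4)<0.689$.

The marginal weight of $x$ is $W$ times an increasing function of $\gamma$, because $\ln h_1$ is also concave in $\sigma$. Since $c_+$ increases with $\gamma$,

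$$
\overline{c_+}\ge\frac{\int_0^1Wc_+\,dx}{Z}=\frac{2+\pi/\sqrt2}{Z}>3.24,\qquad Z=\int_0^1W\,dx=\pi(\sqrt2-1).
$$

Bounding $P$ by its chord gives $\overline{e^{-bc_+}}<0.736$. Hence $S_\infty<0.92$.

#### 4. Lower bound

Take $h_-=e^{-\alpha/\sigma}$. From $-\ln\gamma=\frac12\ln(1+u^2/4\sigma\sigma')$ and $\ln(\cosh b/\cosh\gamma b)\le b(1-\gamma)$, we have

$$
-\ln M\le\left(\frac32+b\right)\frac{u^2}{8\sigma\sigma'} .
$$

Together with $e^t-1\ge t$, this gives

$$
\frac{\mathcal Lh_-}{h_-}\ge\frac1\sigma\int_0^\infty du\,\frac{u\,\nu(u)}{\sigma+u}\left[\alpha-\frac{3u}{16}-\frac{\Omega^2}{128}\right].
$$

Both $1/(\sigma+u)$ and the bracket decrease with $u$. By Chebyshev's integral inequality, the integral is nonnegative if the bracket has zero mean with the weight $u\nu$. This fixes

$$
\alpha=\frac{3(1+\Omega+\Omega^2)}{64(1+\Omega)}+\frac{\Omega^2}{128}=0.0590 .
$$

With $h\ge h_-$, the $u$ integral in Eq. (18) is elementary:

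$$
S_\infty\ge\frac1{1+\Omega}\int_0^1dx\,W^{3/2}\sum_\pm\exp\left[-\left(\frac{32\alpha}{\gamma^2}+\frac{\Omega^2c_\pm}2\right)^{1/2}\right].
$$

Each exponential is convex in $c_\pm$, and $(c_++c_-)/2\le2/\gamma^2$. The sum is therefore at least $2e^{-k/\gamma}$, with $k=(32\alpha+\Omega^2)^{1/2}<1.49$.

Finally, we apply Jensen's inequality with the weight $W/Z$. The mean of $1/\gamma$ is $\pi/2Z$, and the mean of $\ln W$ is at least $\ln Z$. Thus

$$
S_\infty\ge\frac{2Z^{3/2}}{1+\Omega}\,e^{-\pi k/2Z}>0.31 .
$$

The two bounds give

$$
\boxed{\;0.31<S_\infty<0.92,\qquad 0.04<\eta_\infty<0.59\;} \tag{22}
$$

More than 15% of the incoming Efimov flux is thus converted into $BB$ dimers, although the model contains no absorption.

## III. Comparison with experiment

For $a_{BX}<0$, $|a_{BX}|\gg|a_{BB}|,r_{\rm vdW}$, and zero temperature, the recombination rate has the form [20]

$$
L_3\propto\frac{a_{BX}^4\,\sinh2\eta}{\sin^2[s\ln(a_{BX}/a_-)]+\sinh^2\eta},
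$$

where $a_-/R_*$ and the prefactor depend only on the masses. Equation (15) supplies both $R_*$ and $\eta$. In the limit considered here, changing $a_{BB}$ translates the spectrum of $L_3/a_{BX}^4$ along $\ln|a_{BX}|$ without changing its contrast.

Cs-Cs-Li is not in this limit. Its exponent is only $s\approx2$, and the ejection distance $\beta/s\approx100\,a_0$ is about twice the Cs-Li vdW length. The model also omits deep CsLi dimers. Two comparisons show that these differences matter.

First, zero-range fits near 843 G give $\eta=0.61$ and $0.86$ [12], above the range of Eq. (22). Shake-off provides a loss channel that persists at large mass ratio, but $\eta_\infty$ alone does not account for the measured widths.

Second, Eq. (15) displaces the series at $a_{BB}=-1500\,a_0$ and $+190\,a_0$ by a factor of about 1.5. The second excited resonances measured at these two values coincide within their errors [5]. The BO formula has the same discrepancy.

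Equation (10) does not require a large mass ratio. It can be tested directly by hyperspherical calculations of the model at the Cs-Li masses. There it predicts $|\langle\mathcal R\rangle|=0.044$, and a first harmonic with the same phase as $\langle\mathcal R\rangle$.

## IV. Conclusion

We have analyzed the role of the intraspecies interaction in the contact-plus-vdW model without the BO approximation. Continuation to a repulsive potential gives two exact relations for the Efimov reflection amplitude at every mass ratio. For a deep potential and a large mass difference, it gives the complex spectrum as an explicit function of $a_{BB}$, up to one constant $\eta_\infty$.

The BO approximation is asymptotically exact for the level positions but misses a width that is a fixed fraction of the level spacing. We have bounded $\eta_\infty$ but not evaluated it precisely, which requires solving Eq. (17). Finite-mass corrections and the range of the interspecies potential must be included before a quantitative comparison with Cs-Cs-Li is possible.
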